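\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Rmk}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Nm}{\mathrm N}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Rre}{R_{\mathrm{re}}}
\newcommand{\bu}{\mathbf u}
\newcommand{\DD}{\mathfrak D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Even automorphic correction in rank two]
{Meromorphic Borcherds Products and Even Automorphic Correction of Rank Two Hyperbolic Kac-Moody Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F22; Secondary 17B67, 11F41}

\begin{abstract}
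In this paper, we show that every rank $2$ hyperbolic Kac-Moody algebra has an automorphic correction which is a Lie algebra, with no odd roots, and whose denominator function is a Borcherds product. The correction can be made to agree with the given algebra on all roots up to any prescribed norm. We also determine exactly which growth rates of root multiplicities occur for such corrections; their infimum is the growth rate of the given algebra. The denominator functions are meromorphic, and we prove that they cannot be holomorphic.
\end{abstract}

\maketitle

\section*{Introduction}

An automorphic correction of a hyperbolic Kac-Moody algebra $\mathfrak g$ is obtained by adding imaginary simple roots until the denominator function becomes an automorphic form. The idea comes from Borcherds \cite{Bo2} and was developed by Gritsenko and Nikulin \cite{GN1,GN2}. In rank $2$, the algebras are the $\mathcal H(a,b)$ with Cartan matrix $\left(\begin{smallmatrix}2&-a\\-b&2\end{smallmatrix}\right)$, $ab\ge5$, and the automorphic forms are Hilbert modular forms. Kim and Lee \cite{KL1} corrected $\mathcal H(a)=\mathcal H(a,a)$ for $a=3,11,66$, and Kim, Lee and Zhang \cite{KLZ} did so for $a=4,5,6$. These six algebras correspond to the fundamental discriminants $N\le21$. The modular form that they lift does not exist when $N>21$.

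The corrections in \cite{KL1,KLZ} are superalgebras. The exponents in their product expansions are superdimensions and take both signs, so they do not bound the root multiplicities of $\mathfrak g$. For that purpose one needs an {\em even} correction, that is, one without odd roots. Kim and Lee \cite[Section 1.3]{KL2} asked how to tell from $\mathfrak g$ whether its correction is a superalgebra, and when one should look for a meromorphic form. Upper bounds for root multiplicities of a different nature are given in \cite{Nie,KLL}.

In this paper, we settle these questions in rank $2$. For an imaginary root $\beta$ write $|\beta|=\sqrt{-(\beta,\beta)}$, and define the growth rate
\[\kappa(\mathfrak g)=\limsup_{|\beta|\to\infty}|\beta|^{-1}\log\dim\mathfrak g_\beta .\]
Let $\mathfrak g=\mathcal H(a,b)$ be arbitrary. Let $B>0$, and let $\kappa>\kappa(\mathfrak g)$ with $\kappa^2\in\pi^2\Q$. Our main result (Theorem \ref{main}) gives an even automorphic correction $\mathcal G\supset\mathfrak g$ such that
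\begin{itemize}
\item the denominator function of $\mathcal G$ is a Borcherds product;
\item $\mathcal G_\beta=\mathfrak g_\beta$ whenever $|\beta|\le B$;
\item $\kappa(\mathcal G)=\kappa$.
\end{itemize}
Here a Borcherds product is a finite product of Borcherds lifts; when $a=b$, a single lift suffices. Thus modular forms of weight $0$ give upper bounds for the root multiplicities of $\mathfrak g$ which are exact in any prescribed range, and whose growth rate is as close to the true one as we wish. The result is sharp (Theorem \ref{sharp}): no other value of $\kappa$ occurs, and the denominator of an even correction always has poles.

We fix notations in Section \ref{sec-not} and construct modular forms with prescribed initial terms in Section \ref{sec-forms}. In Section \ref{sec-BP}, we prove that the exponents of Borcherds products are dense among the Weyl invariant integer-valued functions of limited growth, and we find a product with the correct real roots. For the latter we restrict products from higher rank, a method used in \cite{Bo2,GN3}. Earlier existence theorems for Borcherds products \cite{BBK,Br} prescribe the support of the divisor, whereas we have to control the exponents. Section \ref{sec-pos} contains the source of positivity: a zero and a pole on two nearby Hirzebruch-Zagier curves force the Fourier coefficients in the Weyl chamber to have one sign. We construct the correction in Section \ref{sec-AC} and prove sharpness in Section \ref{sec-sharp}.

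Unlike the constructions in \cite{KL1,KLZ}, ours does not give an explicit level, and we do not claim that the divisors are reflective.

\section{Notations}\label{sec-not}

Let $\mathfrak g=\mathcal H(a,b)$, with simple roots $\alpha_1,\alpha_2$, simple reflections $w_1,w_2$, Weyl group $W$ and weight lattice $P\subset\mathfrak h^*_\Q$. We normalize the invariant form by $(\alpha_1,\alpha_2)=-\gcd(a,b)$. Then the dual lattice $P^*$, which is the coroot lattice, is even, and
\[d_P:=|\det P|^{1/2}=\gcd(a,b)/\sqrt{ab(ab-4)}.\]
The form is anisotropic over $\Q$. Put $\langle x,y\rangle=-(x,y)$ and $\Nm(x)=\langle x,x\rangle$. Let $C$ be the component of $\{\Nm>0\}$ containing the positive imaginary roots, and put $|x|=\sqrt{\Nm(x)}$. On $C$ we have $\langle x,y\rangle\ge|x||y|$ and $|x+y|\ge|x|+|y|$.

Let $\DD=\{x\in C:(x,\alpha_i)\le0\}$, and define $\rho\in P\cap\DD$ by $(\rho,\alpha_i)=-(\alpha_i,\alpha_i)/2$. In suitable coordinates the unit vectors of $C$ are $\bu(\theta)=(\cosh\theta,\sinh\theta)$, and $\DD$ corresponds to $0\le\theta\le\vartheta$, where $2\cosh2\vartheta=ab-2$. The group $W$ is generated by the reflections in the ends of this interval.

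The tube domain $\mathfrak h^*_{\mathbb R}+iC$ is isomorphic to $\mathbb H^2$. In place of its variable $z$ we use $s=-2\pi iz$, and we write
\[X^\nu=e(-(\nu,z))=e^{-\langle\nu,s\rangle},\qquad \Omega_\sigma=\{s:\re s\in C,\ |\re s|>\sigma\},\]
where $e(x)=e^{2\pi ix}$.

Let $M\subset\mathfrak h^*_\Q$ be a $W$-stable lattice; unless stated otherwise, $M=P$. A {\em series} is a formal sum $x=\sum x(\nu)X^\nu$ over $M\cap(C\cup\{0\})$ with real coefficients, which is invariant or anti-invariant under $W$. We identify it with its coefficient function, and denote by $x_{\le B}$ and $x_{>B}$ its parts with $|\nu|\le B$ and $|\nu|>B$. For $\sigma>0$ we have the submultiplicative norm
\[\|x\|_\sigma=\sup_{y\in C,\ |y|=\sigma}\ \sum_\nu|x(\nu)|e^{-\langle\nu,y\rangle}.\]
Every invariant series with constant term $1$ is uniquely of the form
\[\Pi(c)=\prod_{\beta\in M\cap C}(1-X^\beta)^{c(\beta)}\]
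with $c$ invariant. We call $c$ its {\em exponents}.

\begin{Lem}\label{norms}
Let $0<\sigma'<\sigma$.
\begin{enumerate}
\item $|x(\nu)|\le\|x\|_\sigma e^{\sigma|\nu|}$ and $\|x_{>B}\|_\sigma\le e^{-(\sigma-\sigma')B}\|x\|_{\sigma'}$.
\item If $|x(\nu)|\le e^{\sigma'|\nu|}$ for all $\nu$, then $\|x\|_\sigma\ll1$.
\item $\|c\|_\sigma\ll\|\log\Pi(c)\|_\sigma\ll\|c\|_\sigma$.
\item If $\Pi(c)$ is, near the cusp, the expansion of a holomorphic function without zeros on $\Omega_{\sigma'}$, then $\|c\|_\sigma<\infty$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (1) is immediate. Part (2) holds because $\sum_\nu e^{-(\sigma-\sigma')\langle\nu,\bu(\theta)\rangle}$ is continuous and periodic in $\theta$. For (3), the coefficient of $-\log\Pi(c)$ at $\beta$ is $\sum_{j\mid\beta}c(\beta/j)/j$. Use this formula, its M\"obius inverse, and the fact that $|\beta|$ is bounded below. In (4), the logarithm is holomorphic on the convex set $\Omega_{\sigma'}$. It is periodic and $W$-invariant, hence bounded on $|\re s|=(\sigma+\sigma')/2$. Now apply Cauchy's estimate, (2) and (3).
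\end{proof}

Put $A_\nu=\sum_{w\in W}\det(w)X^{w\nu}$, and $\mult(\beta)=\dim\mathfrak g_\beta$ for $\beta\in P\cap C$. The denominator identity of $\mathfrak g$ reads
\[R:=A_\rho=\Rre\,\Pi(\mult),\qquad \Rre=X^\rho\prod_{\alpha\in\Delta^+_{\rm re}}(1-X^\alpha).\]
Both $R$ and $\Rre$ are holomorphic on $\Omega_0$. Since $\mult(\beta)\le2^{\mathrm{ht}\,\beta}$ and $\mathrm{ht}\,\beta\ll|\beta|$ on $\DD$, the number $\kappa_0=\kappa(\mathfrak g)$ is finite. It is the infimum of those $\sigma$ with $\|\mult\|_\sigma<\infty$.

For $\gamma\in P\cap\DD$, the quotient $\chi_\gamma=A_{\rho+\gamma}/R$ is the character of the irreducible module of lowest weight $\gamma$. Its weights lie in the convex hull of $W\gamma$ \cite[Chapters 10, 11]{Ka}. Hence $E/R$ is an invariant series for every anti-invariant series $E$. Set
\[S_B=\{\beta\in P\cap(C\cup\{0\}):|\beta+w\rho|>B\text{ for all }w\in W\}.\]
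This set is stable under adding elements of $P\cap C$ and contains all $\beta$ with $|\beta|>B$. Its elements satisfy $|\beta|\ge B-O(1)$, because $|\beta+\rho|\le\langle\beta+\rho,\beta/|\beta|\rangle\le|\beta|+O(1)$ on $\DD$.

\begin{Lem}\label{divide}
Let $E$ be an anti-invariant series and $x=E/R$.
\begin{enumerate}
\item $E_{\le B}=0$ if and only if $x$ is supported on $S_B$.
\item If $\kappa_0<\sigma'<\sigma$, then $\|x\|_\sigma\ll\|E\|_{\sigma'}$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) One direction is clear. For the other, let $\beta$ minimize $|\beta+\rho|$ on the support of $x$. By invariance every minimizer lies in $\DD\cup\{0\}$. In
\[E(\beta+\rho)=\sum_w\det(w)\,x(w^{-1}(\beta+\rho)-\rho)\]
each non-zero term comes from a minimizer, which forces $w=1$. So $E(\beta+\rho)\neq0$, and $|\beta+\rho|>B$.

(2) The expansion of $1/R$ has non-negative coefficients and converges at each interior point $y$ of $\DD$ with $|y|=\sigma'$. Hence $|x(\beta)|\ll_y\|E\|_{\sigma'}e^{\langle\beta,y\rangle}$. We can choose finitely many $y$ so that each $\beta\in\DD$ satisfies $\langle\beta,y\rangle\le\frac12(\sigma+\sigma')|\beta|$ for one of them. Now apply Lemma \ref{norms}(2).
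\end{proof}

\section{Modular Forms with Prescribed Initial Terms}\label{sec-forms}

Let $(K,Q)$ be an even lattice of even signature, with discriminant form $D=K'/K$ and Weil representation $\rho_D$. For $\mathbb C[D]$-valued $G$ and $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$, put
\[G|\gamma=(c\tau+d)^{-k}\rho_D(\gamma)^{-1}G(\gamma\tau).\]
All weights $k$ will be even. We write $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. A {\em form for $K$} is a weakly holomorphic $G$ fixed by $SL_2(\Z)$. It is {\em integral} if all its Fourier coefficients lie in $\Z$. We use two known facts.

\begin{itemize}
\item[(DR)] Let $f$ be a weakly holomorphic modular form on $\Gamma(N)$ with coefficients in $\Z[\zeta_N]$. Then $f|\gamma$ has coefficients in $\Z[1/N,\zeta_N]$, with bounded denominators. If $p^m\|N$ and $\gamma\in\Gamma_0(p^m)$, they are $p$-integral \cite[VII, Corollaries 3.12 and 3.13]{DR}.
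\item[(Mc)] The space of forms for $K$ of a given weight has a basis with rational coefficients \cite{Mc}. So if we apply a $\Z$-linear retraction $\Z[\zeta]\to\Z$ to a form whose coefficients are cyclotomic integers, we get an integral form.
\end{itemize}

The first lemma adapts the trace argument of Serre \cite[Section 3]{Se}.

\begin{Lem}\label{initial}
Let $K$ have signature $(1,1)$ and level $N>1$. Let $J>0$ and $0<n\in\frac1N\Z$. There are integral holomorphic forms for $K$, invariant under $O(K)$ and of weights divisible by $12$, with expansions
\[e_0+O(q^J)\qquad\text{and}\qquad q^n\sum_{Q(\lambda)\equiv n\ (1)}e_\lambda+O(q^J).\]
\end{Lem}
\begin{proof}
The group $\Gamma_0(N)$ acts on $e_0$ by a quadratic character $\chi_D$. There is a positive definite even lattice of rank $24$ with discriminant form $D$ \cite[Corollary 1.10.2]{Nik}. Its theta series has character $\chi_D$ and constant term $1$. Integral scalar forms of level one and large weight $12k$ have arbitrary initial terms. Hence for each integer $m\ge0$ we get a form $g_m=q^m+O(q^{NJ})$ on $\Gamma_0(N)$ with character $\chi_D$ and integer coefficients.

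In the first case put $G=g_0e_0$. In the second case note that $\sum e_\lambda$ is proportional to $\rho_D(S)e_0$, so that $G_0=g_{Nn}(\tau/N)\sum e_\lambda$ is fixed by $\Gamma^0(N)$. Put $G=\frac1N\sum_{j\bmod N}G_0|T^j$. In both cases $G$ is fixed by $\Gamma_0(N)$ and $O(K)$, has integer coefficients, and has the required initial terms.

Let $h=\Delta(\tau)^N/\Delta(N\tau)\in1+q\Z[[q]]$, and set
\[F=\sum_{\gamma\in\Gamma_0(N)\backslash SL_2(\Z)}(Gh^j)|\gamma .\]
Suppose $\gamma\notin\Gamma_0(N)$, and let $N_1=N/\gcd(c,N)>1$. Then $h|\gamma$ is $N_1^{12}q^{N-N/N_1^2}$ times a power series with algebraic integer coefficients. If $p\nmid N_1$ and $p^m\|N$, we may choose $\gamma\equiv1\bmod p^m$ in its coset. Then $\rho_D(\gamma)$ acts only on the prime-to-$p$ part of $D$, so its entries are $p$-integral, and $G|\gamma$ is $p$-integral by (DR). Therefore, for large $j$, the coefficients of $F$ are cyclotomic integers and $F=Gh^j+O(q^J)$. Multiply by an integral level one form $h^{-j}+O(q^J)$ of weight divisible by $12$, and apply (Mc).
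\end{proof}

We write the discriminant form of $U(N)$ as $(\Z/N)^2$ with $Q(u,v)=uv/N$. Let $G$ be weakly holomorphic and fixed by $\Gamma_0(N)$. Put $G_{(u,j)}=G|\gamma$ if $\gamma$ has bottom row $(u,j)$ modulo $N$, and $G_{(u,j)}=0$ if there is no such $\gamma$. Then the functions
\begin{equation}\label{UN}
\widetilde G_{u,v}=\frac1N\sum_{j\bmod N}e(-jv/N)\,G_{(u,j)}
\end{equation}
are the components of a form for $K\oplus U(N)$, as one checks on $S$ and $T$ (compare \cite{Ca}). If $u$ is a unit, the $\lambda$-component of $\widetilde G_{u,v}$ is the part of $(G|S)_\lambda$ with exponents in $Q(\lambda)+uv/N+\Z$.

\begin{Lem}\label{RR}
Let $p_\infty,p_0\in\Z((q))$ and $J>0$. For every prime $\ell$ there are an integer $i\ge1$, a series $g=\ell^ip_\infty+O(q^J)$ in $\ell\,\Z((q))$, and an integral form $E$ of weight $0$ for $U(\ell^2)$ such that:
\begin{enumerate}
\item $\sum_ve(jv/\ell^2)E_{0,v}$ equals $g$ if $\ell\nmid j$, and $0$ otherwise;
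\item if $\ell\nmid u$, then $E_{u,0}=\ell^ip_0+O(q^J)$, and $E_{u,v}=O(q^J)$ for $v\ne0$;
\item all components have poles of order $O(\ell)$ in $q$.
\end{enumerate}
\end{Lem}
\begin{proof}
We may assume that $J$ is an integer and $p_\infty,p_0\in q^{-J}\Z[[q]]$. The curve $X_0(\ell^2)$ is smooth and projective over $\Z[1/\ell]$, of genus $O(\ell^2)$, and its cuspidal scheme is finite \'etale \cite{DR}. The cusps $\infty$ and $0$ are sections with parameters $q$ and $q^{1/\ell^2}$. The other $\ell-1$ cusps have width $1$; let $D_1$ be their sum. Put $D_0=J(\infty)+J\ell^2(0)$.

For some $j=O(\ell)$ the degree of $jD_1-D_0$ exceeds twice the genus. Then $H^1(\mathcal O(jD_1-D_0))$ vanishes on all fibres, hence over $\Z[1/\ell]$. So there is a section $G$ of $\mathcal O(jD_1+D_0)$ with $G=p_\infty+O(q^J)$ and $G|S=p_0+O(q^J)$. Take $g=\ell^iG$ with $i$ large, and apply \eqref{UN}, (DR) and (Mc). The components in (1) and (2) are already rational, so the retraction does not change them.
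\end{proof}

\section{Borcherds Products}\label{sec-BP}

For $t\in\Q_{>0}$, let $V_t=\mathfrak h^*_\Q\oplus\Q^2$ with the quadratic form $Q_t(\lambda)+uv$, where $Q_t=\Nm/2t$. We identify its symmetric domain with the tube domain by $z\mapsto(tz,1,-t\Nm(z)/2)$. The spaces $V_t$ are similar to each other, compatibly with $z$, so their arithmetic groups are commensurable.

A {\em Borcherds lift} is the function that \cite[Theorem 13.3]{Bo3} attaches to a form of weight $0$ for an even lattice in some $V_t$. A {\em Borcherds product} is a finite product of Borcherds lifts, up to a constant. Borcherds products are meromorphic Hilbert modular forms with unitary multiplier systems. They form a group, which is stable under the substitutions $s\mapsto js$ $(j\in\mathbb N)$ and $s\mapsto s+2\pi ix$ $(x\in\mathfrak h^*_\Q)$, since these come from $O(V_t)$.

Suppose that $K=tM^*$ is even for $Q_t$, so that $K'=M$. In our coordinates, Borcherds' theorem for $K\oplus U(N)$ reads as follows.

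\begin{Thm}[{\cite[Theorem 13.3]{Bo3}}]\label{Bor}
Let $F$ be a $W$-invariant integral form of weight $0$ for $K\oplus U(N)$. For $(\lambda,u,v)\in M\times\Z^2$ put $n=-Q_t(\lambda)-uv/N$, and let $c(\lambda,u,v)$ be the coefficient of $q^{-n}$ in $F_{\lambda,u,v}$. The lift $\Psi$ of $F$ has these properties.
\begin{enumerate}
\item $\Psi(ws)$ is a constant multiple of $\Psi(s)$ for $w\in W$.
\item The divisor of $\Psi$ is $\sum c(\lambda,u,v)H(\lambda,u,v)$, summed over the triples with $n>0$, up to sign. Here $H(\lambda,0,v)$ is the line $\langle\lambda,s\rangle=2\pi iv/N$, and for $u\neq0$, $H(\lambda,u,v)$ is the conic
\[\Nm\Big(s+\frac{2\pi i\lambda}{tu}\Big)=r^2,\qquad r=\frac{2\pi}{|u|}\sqrt{\frac{2n}t}.\]
\item Near the cusp, in a Weyl chamber of $F$, we have for some $\rho'$
\[\Psi=X^{\rho'}\prod_{\lambda>0}\ \prod_{v\bmod N}\big(1-e(v/N)X^\lambda\big)^{c(\lambda,0,v)}.\]
\end{enumerate}
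\end{Thm}

We call $r$ the {\em radius}. The points of $\Omega_0$ with $\Nm(s)=r^2$ are
\begin{equation}\label{conic}
r\bu(\theta+i\phi)=r\cos\phi\;\bu(\theta)+ir\sin\phi\;\bu'(\theta),\qquad|\phi|<\pi/2 .
\end{equation}
So a conic meets $\Omega_\sigma$ if and only if its radius exceeds $\sigma$.

For a formal $\mathbb C[M/K]$-valued Laurent series $f$, let $c_f(\lambda)$ be the coefficient of $q^{Q_t(\lambda)}$ in $f_\lambda$. Let $Z(f)$ be the part with $u\ne0$ of the divisor in (2), formed with $N=1$ and the coefficients of $f$. Finally, let $\mathcal B(M)$ be the group of invariant functions $c:M\cap C\to\Z$ for which $\Pi(c)$ is a Borcherds product, and put $\mathcal B=\mathcal B(P)$.

\begin{Prop}\label{local}
Let $F$ be a $W$-invariant integral form of weight $0$ for $K$. Let $p_\infty,p_0\in\Z((q))$, and assume that $p_\infty F$ contains only positive powers of $q$. For any $B,\sigma>0$ there is $c\in\mathcal B(M)$ such that $c(\beta)=c_{p_\infty F}(\beta)$ for $|\beta|\le B$, and the divisor of $\Pi(c)$ on $\Omega_\sigma$ is $Z(p_0F)$.
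\end{Prop}
\begin{proof}
Choose $J$ so that all exponents in $q^JF$ exceed $B^2/2t$. For a large prime $\ell$, take $g$ and $E$ from Lemma \ref{RR}, and lift $F\otimes E$. Since $gF$ contains only positive powers of $q$, no lines occur in the divisor. By Lemma \ref{RR}(1), the product expansion is
\[X^{\rho'}\prod_{\beta\in M\cap C}(1-X^\beta)^{c_{gF}(\beta)}(1-X^{\ell\beta})^{-c_{gF}(\beta)/\ell}.\]
Theorem \ref{Bor}(1) shows that $W$ fixes $\rho'$, so $\rho'=0$. The exponents are integers, and they equal $\ell^ic_{p_\infty F}(\beta)$ for $|\beta|\le B$.

By Lemma \ref{RR}(2), the triples with $\ell\nmid u$ contribute to the divisor exactly what they contribute to $\ell^iZ(p_0F)$. In both divisors, the triples with $\ell\mid u$ and $u\ne0$ have $n=O(\ell)$, hence radius $O(\ell^{-1/2})<\sigma$. So we have obtained $\ell^i$ times the required data. Do this for two primes and take a suitable integer combination.
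\end{proof}

\subsection{Density of the exponents}

\begin{Thm}\label{dense}
Let $0<\sigma'<\sigma$, and let $x:P\cap C\to\Z$ be invariant with $\|x\|_{\sigma'}<\infty$. Then there are $c\in\mathcal B$ with $\|c-x\|_\sigma$ arbitrarily small.
\end{Thm}
\begin{proof}
Let $\overline{\mathcal B}$ be the closure of $\{c\in\mathcal B:\|c\|_\sigma<\infty\}$, and let $\mathbf e_\beta$ be the indicator function of $W\beta$. By Lemma \ref{norms}(1) it suffices to show $\mathbf e_\beta\in\overline{\mathcal B}$. The substitution $s\mapsto js$ preserves $\overline{\mathcal B}$, so we may assume that $\beta$ is primitive.

Take $t=1$ and $n=Q_1(\beta)$, and let $F_0$ be the second form of Lemma \ref{initial}, with $J>n$ and weight $12k$. Apply Proposition \ref{local} with $F=F_0/\Delta^k$, $p_\infty=\Delta^k$ and $p_0=0$. By Lemma \ref{norms}(4), we get $c\in\mathcal B$ with $c(\beta)=1$ and $\|c\|_{\sigma/2}<\infty$.

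We next remove the exponents outside $\mathbb NW\beta$. Put $w_0=w_1w_2$ and $U_k=\sinh(2k\vartheta)/\sinh(2\vartheta)\in\Z$. Then
\[w_0^k=U_kw_0-U_{k-1},\qquad U_k^2-U_{k-1}U_{k+1}=1 .\]
The lattices $\Z w\beta+U_kP$, $w\in W$, have index $U_k$ in $P$ and are stable under $w_0^k$. So at most $2k$ of them are distinct. Let $\phi_k(\nu)$ be the number of these distinct lattices that contain $\nu$.

Suppose that $\nu\in C$ lies in $\Z w\beta+U_kP$. Then $U_k$ divides $\det(\nu,w\beta)$, computed in a basis of $P$. After multiplying $w$ by a power of $w_0^k$, the $\theta$-coordinates of $\nu$ and $w\beta$ differ by at most $k\vartheta$, and so $|\det(\nu,w\beta)|\ll|\nu|e^{k\vartheta}$. Since $U_k\gg e^{2k\vartheta}$, there is $\eta>0$, independent of $k$, such that the determinant vanishes when $|\nu|\le\eta e^{k\vartheta}$. In that case $w\beta$ is the primitive vector on the ray of $\nu$. Thus in this range $\phi_k$ is the indicator function of $\mathbb NW\beta$.

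For a sublattice $P_1\subset P$, take the product of the translates of $\Pi(c)$ by $2\pi iP_1^*/2\pi iP^*$. It is a Borcherds product with integer exponents. Its logarithm is $[P:P_1]$ times the part of $\log\Pi(c)$ supported on $P_1$. Therefore we stay in $\mathcal B$ if we multiply the coefficients of $\log\Pi(c)$ by
\[U_k^2\phi_k-U_{k-1}U_{k+1}\phi_{k+1}.\]
This function is the indicator of $\mathbb NW\beta$ for $|\nu|\le\eta e^{k\vartheta}$, and is $O(ke^{4k\vartheta})$ everywhere. Letting $k\to\infty$ and using Lemma \ref{norms}(1),(3), we find that $x_1=\sum_{d\ge1}c(d\beta)\mathbf e_{d\beta}$ lies in $\overline{\mathcal B}$.

Hence $x_j=\sum_dc(d\beta)\mathbf e_{jd\beta}\in\overline{\mathcal B}$ as well, and $\|x_j\|_\sigma=\|x_1\|_{j\sigma}\ll e^{-j\sigma|\beta|}$. Let $(c'_j)$ be the Dirichlet inverse of the sequence $c(d\beta)\ll e^{d\sigma|\beta|/2}$. It is integral because $c(\beta)=1$. Writing $c'_j$ as a sum over factorizations $j=d_1\cdots d_r$ with $d_i\ge2$, and using $\sum d_i\le j$, we get $|c'_j|\le j^{O(1)}e^{j\sigma|\beta|/2}$. So $\sum_jc'_jx_j$ converges, and its sum is $\mathbf e_\beta$.
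\end{proof}

\subsection{The real roots}

\begin{Prop}\label{real}
For every $\sigma>0$ there is an invariant $c_0:P\cap C\to\Z$ with $\|c_0\|_\sigma<\infty$ such that $\Rre\Pi(c_0)$ is a Borcherds product.
\end{Prop}
\begin{proof}
Write $\Rre=R_1R_2$, where $R_i=X^{\rho_i}\prod_{0<\alpha\in W\alpha_i}(1-X^\alpha)$ and $-\rho_1,-\rho_2$ are the fundamental weights. By symmetry it suffices to prove the assertion with $R_1$ in place of $\Rre$. Put $n=ab$, and assume first that $n>5$.

\smallskip
{\em Step 1: a form in higher rank.} If $n$ is odd, let $\Lambda$ be the Leech lattice and $h=1$. If $n$ is even, let $\Lambda=D_4(2)$ and $h=4$. Let $L=\Lambda\oplus\Z^2$, where $r=(x,u,v)$ has norm $(r,r)=x^2-2uv$. We call the vectors of norm $2$ {\em roots}. The lattice $hL^*$ is even for $Q(r)=-(r,r)/2h$, and its dual is $L$. We claim that it has an integral form $F^\circ$ of weight $-\frac12\mathrm{rk}\,\Lambda$ with principal part
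\[q^{-1/h}\sum_{Q(r)\equiv-1/h}e_r .\]

For $h=1$ take $1/\Delta$. For $h=4$ the lattice is $D_4(-1)\oplus U(4)$, and we apply \eqref{UN} to $G=8\,\eta(2\tau)^4\eta(\tau)^{-8}e_0$. This is fixed by $\Gamma_0(4)$, and by $\Gamma_0(2)$ up to sign. So the components with $u$ even are $\pm\frac14(i^v+i^{-v})G$, which are integral and have no pole. Those with $u$ odd are read off from
\[G|S=\eta(\tau/2)^4\eta(\tau)^{-8}\textstyle\sum_\lambda e_\lambda=(q^{-1/4}-4q^{1/4}+\cdots)\sum_\lambda e_\lambda .\]
Since $Q(r)\equiv-\frac14$ forces $u$ to be odd, the claim follows. The weight is negative, so $F^\circ$ is determined by its principal part and is invariant under $O(L)$.

\smallskip
{\em Step 2: two planes.} Following Conway \cite{Co}, consider the roots $r_x=(x,1,\frac12x^2-1)$ for $x\in\Lambda$. Put $p_x=r_x+(0,0,2)$, a vector of norm $-2$. Since $\Lambda$ has no roots, every root has $u\ne0$. A root with $u>0$ has $uv=\frac12x^2-1\ge-1$, so $(r,p_0)=-u-v\le0$, with equality only for $r=r_0$. For $\mu\in\Lambda$ there is an isometry $\iota_\mu$ of $L$ which fixes $(0,0,1)$ and sends $r_x$ to $r_{\mu-x}$. Therefore, for every root $r$ with $u>0$,
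\begin{equation}\label{top}
(r,p_\mu)\le0,\quad\text{with equality only for }r=r_\mu .
\end{equation}
It also follows that the roots with $u>0$ are the positive roots for the chamber containing $(0,1,2)$. The $r_x$ are simple roots, since they have $u=1$.

Let $m\in\{n,n-4\}$ and $n_0=\gcd(n,4)$. Choose $\mu\in\Lambda$ with $\mu^2=2m$. This is possible because the Leech lattice represents all even numbers $\ge4$ and $D_4$ all positive even numbers. We have $(\mu,\Lambda)\subset n_0\Z$, because a vector of $D_4$ with norm divisible by $4$ lies in $2D_4^*$. Hence $\xi=(r_\mu-r_0)/m$ satisfies
\begin{equation}\label{xi}
(\xi,L)\subset\tfrac{n_0}m\Z .
\end{equation}

If $m=n$, consider the plane spanned by $r_0,r_\mu$. If $m=n-4$, consider the plane spanned by $p_0,p_\mu$. Let $\pi$ be the orthogonal projection onto it. The coroots of $\pi(r_0),\pi(r_\mu)$ are $r_0,r_\mu$ in the first case, and $p_0-2\xi,\ p_\mu+2\xi$ in the second. In both cases their difference is $n\xi$ and the Cartan integers are $2-n$.

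So we can identify the plane with $\mathfrak h^*_\Q$ by a similarity which sends $\pi(r_0),\pi(r_\mu)$ to $\alpha_1,w_2\alpha_1$. It turns $Q$ into $Q_t$ for some $t$. As linear forms,
\begin{equation}\label{coroots}
\alpha_1^\vee=r_0\ \text{ or }\ p_0-2\xi,\qquad\alpha_2^\vee=b\,\xi .
\end{equation}
The group $W$ is induced by isometries of $L$. Namely, $w_2$ is induced by $\iota_\mu$, and $w_1$ by the reflection in $r_0$ in the first case and by the negative of the reflection in $p_0$ in the second.

Let $y\in\DD\cup w_2\DD$, and let $r$ be a root with $(r,y)=0$ and $\pi(r)\ne0$. We claim that $r=\pm r_0$ or $\pm r_\mu$. In the second case $y$ is a non-negative combination of $p_0$ and $p_\mu$, and the claim follows from \eqref{top}. In the first case $y$ is a positive combination of the simple roots $r_0$ and $r_\mu$, so it lies in the closed chamber. The roots orthogonal to $y$ then form a finite root system, based on the simple roots orthogonal to $y$. At most one of these is $r_0$ or $r_\mu$, and the others are orthogonal to the plane. This proves the claim.

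\smallskip
{\em Step 3: restriction and descent.} Let $K$ be the intersection of $hL^*$ with the plane. Its dual is $M=\pi(L)$. The theta contraction \cite{Ma} of $F^\circ$, given by
\[F_\nu=\sum_{r\in L,\ \pi(r)=\nu}F^\circ_r\;q^{(r-\nu,r-\nu)/2h},\]
is a $W$-invariant integral form of weight $0$ for $K$. If $(\nu,\nu)>0$, then $c_F(\nu)$ is the number of roots $r$ with $\pi(r)=\nu$. By Step 2, this number is $1$ for $\nu\in W\alpha_1$ and $0$ otherwise. So the lift of $F$ is $X^{\rho'-\rho_1}R_1\Pi(c_F)$. Theorem \ref{Bor}(1) gives $w_1\rho'=\rho'+\alpha_1$ and $w_2\rho'=\rho'$, whence $\rho'=\rho_1$.

The function $\Pi(c_F)$ has divisor $Z(F)$. Divide it by the product of Proposition \ref{local} with $p_0=1$ and $p_\infty=0$, taken for $\sigma/2$. By Lemma \ref{norms}(4), we get a Borcherds product $R_1\Pi(c)$ with $c:M\cap C\to\Z$ and $\|c\|_\sigma<\infty$.

By \eqref{xi} and \eqref{coroots}, the index $d=[M+P:P]$ divides $m/n_0$. The product of the translates by $2\pi iP^*/2\pi i(M+P)^*$ is $R_1^d\,\Pi(c')$, where $c'$ is integral, invariant, supported on $P$, and of finite norm. The numbers $n/n_0$ and $(n-4)/n_0$ are coprime, so a product of powers of these two functions has $d=1$.

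Finally, let $n=5$. Then $\alpha_1$ and $w_2\alpha_1$ are the simple roots of a copy of $\mathcal H(3)$. Let $M\subset P$ be their span. For $F$ we take the form corresponding to $f_1=q^{-1}+5+11q-\cdots$ of level $5$; see \cite{BB} and \cite[Section 4]{KL1}. It is integral and has the properties used in Step 3, with $d=1$.
\end{proof}

\section{Positivity of Fourier Coefficients}\label{sec-pos}

Fix $\kappa>\kappa_0$. For $\kappa'<\kappa$ close to $\kappa$, put $\delta=\kappa^4-\kappa'^4$ and
\[\Psi^*(s)=\prod_{\omega\in2\pi iP^*}\frac{\Nm(s+\omega)^2-\kappa^4}{\Nm(s+\omega)^2-\kappa'^4}=\prod_{\omega}\Big(1-\frac{\delta}{\Nm(s+\omega)^2-\kappa'^4}\Big).\]
This function is a model for a Borcherds product; we do not need it to be modular. In light-cone coordinates $\Nm(s)=s_1s_2$ with $\re s_j>0$. So $\sum_\omega|\Nm(s+\omega)|^{-2}$ converges locally uniformly, and $\Nm$ is never negative real on $\Omega_0$. Hence $\Psi^*$ is meromorphic on $\Omega_0$. It has simple zeros along the conics $\Nm(s+\omega)=\kappa^2$ and simple poles along the conics $\Nm(s+\omega)=\kappa'^2$.

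Poisson summation gives, for $k\ge2$,
\[\sum_\omega\Nm(s+\omega)^{-k}=\frac{d_P}2\sum_{\beta\in P\cap C}\frac{(|\beta|/2)^{2k-2}}{(k-1)!^2}X^\beta .\]
It follows that the coefficient of $-\log\Psi^*$ at $\beta$ is $l_\kappa(\beta)-l_{\kappa'}(\beta)$, where
\[l_\kappa(\beta)=\frac{d_P\,\kappa}{|\beta|}\big(I_1(\kappa|\beta|)-J_1(\kappa|\beta|)\big).\]
The derivative of $l_\kappa(\beta)$ in $\kappa$ is $O(e^{\kappa|\beta|})$. So the exponents $c^*$ of $\Psi^*$ satisfy
\begin{equation}\label{cstar}
c^*(\beta)\ll\delta e^{\kappa|\beta|},\qquad c^*(\beta)=\frac{d_P\,\kappa}{|\beta|}I_1(\kappa|\beta|)+O(e^{\kappa'|\beta|}).
\end{equation}

We now fix $\varepsilon>0$ with $\varepsilon<\kappa/100$ and $\kappa-6\varepsilon>\kappa_0$, small enough for the next lemma, and put $\sigma=\kappa-4\varepsilon$. In this section, implied constants depend only on $\mathfrak g$, $\kappa$ and $\varepsilon$.

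\begin{Lem}\label{key}
Let $Y$ be an invariant series, and assume that $\delta$ and $\|Y-1\|_\sigma$ are sufficiently small. Put $H=R-R\Psi^*Y$. For $\nu\in P$ in the interior of $\DD$,
\[H(\nu)=H_0(\nu)+O\big((\delta+\|Y-1\|_\sigma)\,e^{(\kappa-2\varepsilon)|\nu|}\big),\]
where $H_0(\nu)>0$ and $\delta e^{(\kappa-\varepsilon)|\nu|}\ll H_0(\nu)\ll\delta e^{\kappa|\nu|}$.
\end{Lem}
\begin{proof}
Write $\delta_1=\delta+\|Y-1\|_\sigma$. Let $\mathcal F$ be a closed fundamental parallelogram of $2\pi P^*$ centered at $0$, and let
\[\mathcal K=\{s:\re s\in\DD,\ \sigma\le|\re s|\le2\kappa,\ \im s\in\mathcal F\}.\]
If $\varepsilon$ is small, the points \eqref{conic} with $r=\kappa$, $0\le\theta\le\vartheta$ and $\kappa\cos\phi\ge\sigma$ have imaginary part in the interior of $\mathcal F$. Then $\Nm(s+\omega)^2\ne\kappa^4$ for $s\in\mathcal K$ and $\omega\neq0$. By compactness, the product $\Psi^\circ$ of the factors with $\omega\ne0$ is $1+O(\delta)$ on $\mathcal K$. We have
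\begin{equation}\label{split}
H=R\,(1-\Psi^\circ Y)+\frac{\delta\,R\Psi^\circ Y}{\Nm(s)^2-\kappa'^4}.
\end{equation}

Let $\nu=|\nu|\bu(\theta)$. Consider the points $s=\xi\bu(\theta)+ix\bu'(\theta)$ with $\re\xi>\sigma$ and $x\in\mathbb R$, modulo $2\pi iP^*$. There $\Nm(s)=\xi^2+x^2$, and $HX^{-\nu}=He^{|\nu|\xi}$ is locally integrable and meromorphic in $\xi$. Its poles lie on the arc $\xi=\kappa'\cos\phi$, $x=\kappa'\sin\phi$. By \eqref{split}, the residue of $H$ in $\xi$ is $\delta\,h(\theta+i\phi)/(4\kappa'^2\xi)$, where
\[h(\zeta)=(R\Psi^\circ Y)(\kappa'\bu(\zeta)).\]

Let $\mathcal J(y)$ be the integral of $HX^{-\nu}$ over the torus $\re\xi=y$. It equals $\mathrm{vol}(\mathcal F)H(\nu)$ for $y>\kappa$. Let $\chi$ be a smooth non-decreasing function, equal to $0$ up to $\kappa-3\varepsilon$ and to $1$ from $\kappa-2\varepsilon$ on. Integrate $\partial(HX^{-\nu})/\partial\bar\xi$ against $\chi(\re\xi)$ over $\re\xi\le2\kappa$. Using the Cauchy-Pompeiu formula in $\xi$, and $dx=\xi\,d\phi$ on the arc, we get
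\begin{multline}\label{residue}
\mathrm{vol}(\mathcal F)H(\nu)=\int\chi'(y)\mathcal J(y)\,dy\\
+\frac{\pi\delta}{2\kappa'^2}\int_{-\pi/2}^{\pi/2}\chi(\kappa'\cos\phi)\,h(\theta+i\phi)\,e^{\kappa'|\nu|\cos\phi}\,d\phi .
\end{multline}
The function $|\xi^2+x^2-\kappa'^2|^{-1}$ has uniformly bounded integrals over bounded sets of $\xi$ with $\re\xi\ge\sigma$. So by \eqref{split}, the first term is $O(\delta_1e^{(\kappa-2\varepsilon)|\nu|})$. Define $\mathrm{vol}(\mathcal F)H_0(\nu)$ to be the real part of the second term. The upper bound for $H_0(\nu)$ is clear.

For the lower bound, put $h_0(\zeta)=R(\kappa\bu(\zeta))$. Both $h$ and $h_0$ are real on the real axis and odd about $0$ and about $\vartheta$. So their real parts vanish on the lines $\theta=0$ and $\theta=\vartheta$. Since $\kappa>\kappa_0$, the product formula for $R$ shows that $h_0$ is positive on $(0,\vartheta)$ and has simple zeros at the ends. If $\varepsilon$ is small, it follows that
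\[\re h_0(\theta+i\phi)\gg\theta(\vartheta-\theta)\qquad(0\le\theta\le\vartheta,\ \kappa\cos\phi\ge\sigma).\]
On the strip $\kappa\cos\phi\ge\kappa-\frac72\varepsilon$ we have $h-h_0=O(\delta_1)$. By Cauchy's estimate for the derivative, $\re(h-h_0)=O(\delta_1\theta(\vartheta-\theta))$ on the support of the integrand. Thus $\re h\gg\theta(\vartheta-\theta)$ there.

Finally, $\theta(\vartheta-\theta)\gg1/|\nu|$, because $\langle\nu,\alpha_i\rangle\ge(\alpha_i,\alpha_i)/2$. Keeping only a small fixed interval around $\phi=0$ in \eqref{residue}, we obtain
\[H_0(\nu)\gg\delta\,|\nu|^{-1}e^{(\kappa-\varepsilon/2)|\nu|}\gg\delta e^{(\kappa-\varepsilon)|\nu|}.\qedhere\]
\end{proof}

The exponents $c^*$ are not integers, and the lemma does not determine the sign of $H(\nu)$ for small $|\nu|$. The next proposition deals with both points.

\begin{Prop}\label{round}
Let $B_0>0$. For all sufficiently small $\delta$ there is an invariant $c:P\cap C\to\Z$ with the following properties.
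\begin{enumerate}
\item $c-c^*$ is bounded, and $c(\beta)=0$ for $|\beta|\le B_0$.
\item If $\tilde c$ is invariant and integer-valued, and $\|\tilde c-c\|_\sigma$ is sufficiently small, then $H=R-R\,\Pi(\tilde c)$ satisfies $H(\nu)\ge0$ for all $\nu\in P\cap\DD$.
\end{enumerate}
\end{Prop}
\begin{proof}
Define $B$ by $\delta=e^{-\kappa B/2}$, so that $B$ is large. Put $H^*=R-R\Psi^*$. Lemma \ref{key} with $Y=1$ gives $H^*(\nu)\ll\delta e^{\kappa|\nu|}$ for all $\nu$. For $\nu$ in the interior of $\DD$ with $|\nu|>B$, it shows that $H^*(\nu)$ is positive and
\begin{equation}\label{lower}
H^*(\nu)\gg\delta e^{(\kappa-\varepsilon)|\nu|}.
\end{equation}

Define $\Psi^\sharp=\Pi(c^\sharp)$ by
\[R\Psi^\sharp=R-H^*_{>B},\qquad\text{that is,}\qquad\Psi^\sharp=\Psi^*+H^*_{\le B}/R .\]
By Lemma \ref{divide}(1), $\Psi^\sharp-1$ is supported on $S_B$, and hence so is $c^\sharp$. By Lemmas \ref{divide}(2) and \ref{norms}(2),
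\[\|H^*_{\le B}/R\|_\sigma\ll\|H^*_{\le B}\|_{\kappa-5\varepsilon}\ll\delta e^{6\varepsilon B}.\]

Consider the seminorm $\|x\|'=\|x_{\le7B}\|_\sigma$. It is submultiplicative, and Lemma \ref{norms}(3) holds for it. From \eqref{cstar} we get $\|c^*\|'\ll\delta e^{35\varepsilon B}$, which tends to $0$ with $\delta$. Hence $\|(\Psi^*)^{\pm1}\|'\ll1$ and $\|\Psi^\sharp/\Psi^*-1\|'\ll\delta e^{6\varepsilon B}$. It follows that
\begin{equation}\label{close}
\|\Psi^\sharp\|'\ll1,\qquad\|c^\sharp-c^*\|'\ll\delta e^{6\varepsilon B}.
\end{equation}

Now set $c(\beta)=\lfloor c^\sharp(\beta)\rfloor$ for $|\beta|\le7B$, and $c(\beta)=\lfloor c^*(\beta)\rfloor$ otherwise. Then (1) holds. The rounding error $f$, defined as $c-c^\sharp$ and $c-c^*$ in the two ranges, is bounded by $1$ and supported on $S_B$. So
\begin{equation}\label{err}
\|f\|_\sigma\ll e^{-(\sigma-\varepsilon)B}\le\delta .
\end{equation}

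Let $\tilde c$ be so close to $c$ that $\|\tilde c-c\|_\sigma\le\delta$ and, both being integer-valued, $\tilde c_{\le7B}=c_{\le7B}$. Since $H$ vanishes on the walls, we may assume that $\nu$ is interior.

Suppose $|\nu|>7B$. By \eqref{close} and \eqref{err}, $Y=\Pi(\tilde c-c^*)$ satisfies $\|Y-1\|_\sigma\ll\delta e^{6\varepsilon B}$. In Lemma \ref{key}, the ratio of the error term to $H_0(\nu)$ is $O(e^{6\varepsilon B-\varepsilon|\nu|})=O(e^{-\varepsilon B})$. So $H(\nu)>0$.

Suppose $|\nu|\le7B$. Then $H(\nu)$ is the coefficient at $\nu$ of
\[R-R\Psi^\sharp\Pi(f)=H^*_{>B}-R\Psi^\sharp(\Pi(f)-1).\]
If $|\nu|\le B$, this coefficient is $0$ by Lemma \ref{divide}(1). If $|\nu|>B$, the second term contributes $O(\delta e^{\sigma|\nu|})$ by \eqref{close} and \eqref{err}, and \eqref{lower} gives $H(\nu)>0$.
\end{proof}

\section{Automorphic Correction}\label{sec-AC}

\subsection{Definition}
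We use the definition of \cite[Section 5.1]{KLZ}. An {\em automorphic correction} of $\mathfrak g$ is a meromorphic modular form $\Phi$ on the tube domain, for an arithmetic subgroup of $O(V_1)$ and a unitary multiplier system, whose expansion near the cusp is
\begin{equation}\label{AC}
\Phi=A_\rho-\sum_{\gamma\in P\cap\DD}m(\gamma)A_{\rho+\gamma},\qquad m(\gamma)\in\Z .
\end{equation}
In \cite{KLZ}, $\gamma$ runs over an integral lattice in which the $\alpha_i$ are roots. Every such lattice lies in $P$, and $P$ is one after rescaling the form.

The form $\Phi$ is the denominator function of a generalized Kac-Moody superalgebra $\mathcal G\supset\mathfrak g$ \cite{GN2}. In it, $\gamma$ is an imaginary simple root of multiplicity $|m(\gamma)|$, which is even if $m(\gamma)>0$ and odd if $m(\gamma)<0$. We call the correction {\em even} if all $m(\gamma)\ge0$. Then $\mathcal G$ is a generalized Kac-Moody Lie algebra. No two vectors of $\DD$ are orthogonal, so \eqref{AC} is the sum side of its denominator identity \cite{Bo1}. Since $\Phi/R=1-\sum m(\gamma)\chi_\gamma$ is supported on $C\cup\{0\}$, that identity takes the form
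\[\Phi=\Rre\prod_{\beta\in P\cap C}(1-X^\beta)^{\dim\mathcal G_\beta}.\]

\subsection{Construction of even automorphic correction}
Let $B_0>0$, and let $\kappa>\kappa_0$ with $\kappa^2\in\pi^2\Q$. Fix $\varepsilon$ and $\sigma$ as in Section \ref{sec-pos}. Choose a perfect square $t$ such that $n=t\kappa^2/8\pi^2$ is an integer, and put $\kappa'^2=8\pi^2(n-1)/t$. If $t$ is large, then $\delta$ is small, and Proposition \ref{round} provides a function $c$. We assemble $\Phi$ from three Borcherds products.

First, Proposition \ref{real} gives $\Rre\Pi(c_0)$ with $\|c_0\|_{\sigma-\varepsilon}<\infty$.

Second, let $F_0=e_0+O(q^n)$ be the form of Lemma \ref{initial} for $K=tP^*$, of weight $12k$. Apply Proposition \ref{local} on $\Omega_{\kappa/2}$ with
\[F=F_0/\Delta^k,\qquad p_\infty=0,\qquad p_0=\Delta^k\,(q^{-n}-q^{1-n}),\]
and call the result $c_1\in\mathcal B$. The principal part of $p_0F$ is $(q^{-n}-q^{1-n})e_0$. The triples with $u=1$ in $Z(p_0F)$ give exactly the divisor of $\Psi^*$, and those with $u\ge2$ have radius at most $\kappa/2$. So $\Pi(c_1)/\Psi^*$ has no zeros or poles on $\Omega_{\kappa/2}$. By Lemma \ref{norms}(4), $\|c_1-c^*\|_{\sigma-\varepsilon}<\infty$.

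Third, the function $x=\mult+c-c_0-c_1$ is invariant and integer-valued, and $\|x\|_{\sigma-\varepsilon}<\infty$. By Theorem \ref{dense}, there is $c_2\in\mathcal B$ with $\|c_2-x\|_\sigma$ as small as we please. Put $\tilde c=c+(c_2-x)$. Then
\[\Phi=\Rre\,\Pi(c_0)\,\Pi(c_1)\,\Pi(c_2)=R\,\Pi(\tilde c)\]
is a Borcherds product. It is anti-invariant, has integer coefficients, and has coefficient $1$ at $\rho$. So it has the form \eqref{AC}, and Proposition \ref{round}(2) says that all $m(\gamma)\ge0$.

The root multiplicities are $\dim\mathcal G_\beta=\mult(\beta)+\tilde c(\beta)$. Here $\tilde c(\beta)=0$ for $|\beta|\le B_0$, and $\dim\mathcal G_\beta=c^*(\beta)+O(e^{\sigma|\beta|})$ for all $\beta$. In view of \eqref{cstar}, we have proved:

\begin{Thm}\label{main}
Let $\mathfrak g=\mathcal H(a,b)$ with $ab\ge5$. Let $B>0$, and let $\kappa>\kappa(\mathfrak g)$ with $\kappa^2\in\pi^2\Q$. Then $\mathfrak g$ has an even automorphic correction $\Phi$ which is a Borcherds product. The generalized Kac-Moody Lie algebra $\mathcal G\supset\mathfrak g$ with denominator function $\Phi$ satisfies $\mathcal G_\beta=\mathfrak g_\beta$ for $|\beta|\le B$, and for some $\kappa'<\kappa$,
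\[\dim\mathcal G_\beta=\frac{\gcd(a,b)}{\sqrt{ab(ab-4)}}\,\frac{\kappa}{|\beta|}\,I_1(\kappa|\beta|)+O(e^{\kappa'|\beta|})\qquad(\beta\in P\cap C).\]
In particular, $\kappa(\mathcal G)=\kappa$.
\end{Thm}

\begin{Rmk}
If $a=b$, then $\Phi$ can be taken to be a single Borcherds lift. In the proof of Proposition \ref{real}, use the Leech lattice and the plane spanned by $r_0,r_\mu$ with $\mu^2=2a+4$, and identify $r_0,r_\mu$ with $\alpha_1,\alpha_2$. Then $t=1$ and $M\subset P$, and the same argument yields $\Rre\Pi(c_0)$ directly. Now every $t$ in the construction is a square, so every $V_t$ is isometric to $V_1$, compatibly with $z$. A lift does not change when its input is regarded as a form for a sublattice of finite index. So the inputs can be added on a common sublattice.
\end{Rmk}

\section{Poles and Growth of Root Multiplicities}\label{sec-sharp}

In this section, we show that neither the poles nor the conditions on $\kappa$ in Theorem \ref{main} can be avoided.

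\begin{Thm}\label{sharp}
Let $\Phi$ be an even automorphic correction of $\mathfrak g=\mathcal H(a,b)$, with Lie algebra $\mathcal G$.
\begin{enumerate}
\item $\Phi$ is not holomorphic.
\item $\kappa(\mathcal G)>\kappa(\mathfrak g)$.
\item If $\Phi$ is a Borcherds product, then $\kappa(\mathcal G)^2\in\pi^2\Q$.
\end{enumerate}
\end{Thm}
\begin{proof}
(1) Suppose that $\Phi$ is holomorphic. As a non-constant Hilbert modular form, it has weight $k>0$ and coefficients of polynomial growth. By the Koecher principle at the cusp $s=0$,
\[\Phi(y\bu(\theta))=y^{-2k}\big(a_0+O(e^{-\eta/y})\big)\qquad(y\to0,\ 0\le\theta\le\vartheta)\]
for some $a_0$ and some $\eta>0$. The left side vanishes for $\theta=0$, so $a_0=0$. Hence, with $\omega=\pi/\vartheta$, the function
\[f(y)=\int_0^\vartheta\Phi(y\bu(\theta))\sin(\omega\theta)\,d\theta\]
has an entire Mellin transform. Write $\nu=|\nu|\bu(\theta_\nu)$, and let $\Phi(\nu)$ denote the Fourier coefficients. Unfolding over $W$ gives
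\[f(y)=2\sum_{\nu\in P\cap\DD}\Phi(\nu)\sin(\omega\theta_\nu)K_{i\omega}(y|\nu|).\]
So the Mellin transform is $2^{w-1}\Gamma(\frac{w+i\omega}2)\Gamma(\frac{w-i\omega}2)L(w)$, where
\[L(w)=\sum_{\nu\in P\cap\DD}\Phi(\nu)\sin(\omega\theta_\nu)|\nu|^{-w}.\]
Thus $L$ is entire, and all its terms but one have the same sign. By Landau's theorem the series converges for every $w$. The $\Phi(\nu)$ are integers, and $\sin(\omega\theta_\nu)\gg1/|\nu|$ off the walls. So only finitely many $m(\gamma)$ are non-zero.

It follows that $\Phi(s)\ll\log(1/|\re s|)$, and $|\re s|^k|\Phi(s)|$ tends to $0$ uniformly as $|\re s|\to0$. But this function is invariant under the arithmetic group, and every orbit contains points with $|\re s|$ arbitrarily small. Hence $\Phi=0$, a contradiction.

(2) By (1), $\Phi\neq R$, so $m(\gamma)\ge1$ for some $\gamma$. Suppose that $\kappa(\mathcal G)\le\kappa_0$. Then the series $R/\Phi$ converges on $\Omega_{\kappa_0}$. It dominates $\sum_j\chi_\gamma^j$ coefficientwise, so $\chi_\gamma(y)<1$ for real $y\in\Omega_{\kappa_0}$.

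Let $v$ be a lowest weight vector of weight $\gamma$, and let $\beta\in C$ be a root of $\mathfrak g$. For $x\in\mathfrak g_\beta$ and $x'\in\mathfrak g_{-\beta}$ we have $x'xv=-(x',x)(\beta,\gamma)v$, and $(\beta,\gamma)\ne0$. So $x\mapsto xv$ is injective (compare \cite[Section 11.10]{Ka}), and $\chi_\gamma$ dominates $X^\gamma\sum\mult(\beta)X^\beta$.

Taking $y\in\DD$, we see that $\|\mult\|_\sigma$ stays bounded as $\sigma$ decreases to $\kappa_0$. There are infinitely many imaginary roots, so $\kappa_0>0$. Moreover $R/\Rre=\Pi(\mult)$ is bounded away from $0$ on $\Omega_{\kappa_0}$. This function is holomorphic on $\Omega_0$, since $R$ vanishes on the lines $X^\alpha=1$. By compactness modulo $W$ and the periods, it has no zeros on $\Omega_{\sigma'}$ for some $\sigma'<\kappa_0$. This contradicts Lemma \ref{norms}(4).

(3) By Lemma \ref{divide}(2), $\|\Phi/R-1\|_\sigma\to0$ as $\sigma\to\infty$, so $\kappa(\mathcal G)$ is finite. By Lemma \ref{norms}, it is the infimum of those $\sigma$ for which $\Phi/\Rre$ has no zeros or poles on $\Omega_\sigma$.

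The divisor of a Borcherds lift consists of lines and of conics with $r^2=8\pi^2n/(tu^2)$, where $n$ lies in a finite subset of $\Q$ and $u$ in a discrete subgroup of $\Q$. Such a line meets every $\Omega_\sigma$, so none occurs in the divisor of $\Phi/\Rre$. The radii accumulate only at $0$. Hence $\kappa(\mathcal G)$ is the largest radius that occurs.
\end{proof}

Combining this with Theorem \ref{main}, we obtain:

\begin{Cor}
The growth rates of the even automorphic corrections of $\mathcal H(a,b)$ given by Borcherds products are exactly the numbers $\kappa>\kappa(\mathcal H(a,b))$ with $\kappa^2\in\pi^2\Q$.
\end{Cor}

\end{document}
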